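\documentstyle[aps,prl,floats]{revtex}
\begin{document}
\title{Proof of a first-order transition in the three-state Potts chain with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-state Potts chain with interactions $1/r^{1+\sigma}$ is proved to have a magnetization jump and a latent heat for every $0<\sigma\le0.3$. Earlier proofs required $\sigma$ to lie below an unspecified small constant. For all $0<\sigma<1$, the interface free energy of a ring of length $L$ at a first-order point is shown to be at most of order $L^{1-\sigma}$, so that it does not scale as the volume. Its exact amplitude is obtained when only the usual four phases coexist.
\end{abstract}

\section{Introduction}

Potts chains with interactions $1/r^{1+\sigma}$ order at finite temperature for $0<\sigma\le1$ \cite{DY,ACCN}. With three states, the character of the transition is believed to change at a threshold $\sigma_c$.

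Glumac and Uzelac \cite{GU} found a first-order transition for $\sigma\le0.6$ by simulation. One of their criteria was the interface free energy $\Delta F_L$ \cite{LK}, which they fitted to the form $\Delta F_L\sim L$. Later simulations placed $\sigma=0.7$ in the first-order regime \cite{KL} and gave $\sigma_c=0.72(1)$ \cite{RD04}. They also suggested that $\Delta F_L$ grows with an exponent between 0 and 1 \cite{RD05}.

Much less has been proved. Biskup, Chayes and Crawford \cite{BCC}, extending Ref.~\cite{BC}, established a first-order transition for sufficiently spread-out couplings. For the pure power law this means sufficiently small $\sigma$, and to our knowledge no explicit value has been reached. Their argument needs a fluctuation integral, $W-1$ below, to be small compared with the barrier of the mean-field free energy. For three states this barrier is only $0.0011$ per site, whereas $W-1\approx0.08$ at $\sigma=0.3$.

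In this paper we prove the first-order transition in the whole interval $0<\sigma\le0.3$. From Refs.~\cite{BC,BCC} we take the idea of using the infrared bound to forbid a range of magnetizations. The comparison with the mean-field free energy is replaced by a comparison with a ferromagnet having two-, three- and four-spin interactions. We then determine the size dependence of the interface free energy. A droplet cost of order $L^{1-\sigma}$ is known for the long-range Ising chain at low temperature \cite{CMP}. Here it is obtained at the order--disorder point, with no small parameter.

\section{Model and method}

Let $J_r=|r|^{-1-\sigma}$ and $J_0=0$, with $0<\sigma<1$. The spins $s_x\in\{1,2,3\}$ lie on a ring of even length $L$ and are extended periodically. The Hamiltonian is
\begin{equation}
H=-\frac12\sum_{x=1}^L\sum_{y\in{\bf Z}}J_{x-y}\,\delta(s_x,s_y).
\end{equation}
Thus the ring couplings are $J^L_r=\sum_nJ_{r+nL}$, as in Ref.~\cite{RD04}. We write $U=-H/L$ and $n_x=\delta(s_x,1)$, and $X_a$ is the fraction of spins in state $a$.

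The measure $P_L$ has weights $\exp(-KH+h\sum_xn_x)$ and partition function $Z_L$. In terms of $p(K,h)=\lim L^{-1}\ln Z_L$, define
\[
\rho(K)=\partial_h^+p(K,0),\qquad m(K)=\frac{3\rho(K)-1}{2},\qquad u_\pm(K)=\partial_K^\pm p(K,0).
\]
Here $m$ is the spontaneous magnetization and $u_+-u_-$ is the latent heat. We also use the total coupling $\beta=2\zeta(1+\sigma)K$.

Three standard tools are needed. The first is Gaussian domination. Represent $s_x$ by a unit vector $S_x\in\{e_1,e_2,e_3\}$ in the plane, with $\delta(s_x,s_y)=\frac13+\frac23S_x\cdot S_y$. Hats denote unitary Fourier transforms on the ring, and
\[
\varepsilon(k)=\frac1{\zeta(1+\sigma)}\sum_{r\ge1}J_r(1-\cos kr).
\]
Then $-KH=-\frac\beta3\sum_k\varepsilon(k)|\hat S_k|^2+{\rm const}$. The couplings are reflection positive. Hence \cite{FSS,FILS,BCC}, for every $h$ and every vector field $g$ of zero sum,
\begin{equation}
\big\langle e^{\sum_xg_x\cdot S_x}\big\rangle\le\exp\Big[\frac3{4\beta}\sum_{k\ne0}\frac{|\hat g_k|^2}{\varepsilon(k)}\Big].
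\label{gd}
\end{equation}
Expanding to second order gives the infrared bounds
\begin{equation}
\langle|\hat S_k|^2\rangle\le\frac3{\beta\varepsilon(k)},\qquad
\langle|\hat n_k|^2\rangle\le\frac2{3\beta\varepsilon(k)}\qquad(k\ne0).
\label{ir}
\end{equation}
Averaging (\ref{gd}) over a Gaussian field $g$ gives, for $0\le b_k=b_{-k}<1$,
\begin{equation}
\Big\langle\exp\Big[\frac\beta3\sum_{k\ne0}b_k\varepsilon(k)|\hat S_k|^2\Big]\Big\rangle\le\prod_{k\ne0}(1-b_k)^{-1}.
\label{mgf}
\end{equation}
If $\hat S_k$ is replaced by its component $\hat S_k\cdot e_1$, the power $-1$ becomes $-1/2$.

With $B_\ell(k)=\ell^{-1}\sum_{j=0}^{\ell-1}e^{ijk}$, put
\[
W_\ell=\frac1\pi\int_0^\pi\frac{|B_\ell(k)|^2}{\varepsilon(k)}\,dk,\qquad W=W_1 .
\]
On $(0,\pi]$ the function $\varepsilon$ is increasing and of order $k^\sigma$ (Sec.~III\,A). So these integrals are the limits of their Riemann sums over $k\neq0$, and $W_\ell\to0$ as $\ell\to\infty$.

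Parseval's identity reads $\sum_{k\ne0}|\hat n_k|^2=LX_1(1-X_1)$. For all but countably many $h$, the function $p(K,\cdot)$ is differentiable at $h$, and then $X_1\to\partial_hp$ in probability. Using (\ref{ir}) and letting $h\downarrow0$ through such values, we obtain
\begin{equation}
\rho(1-\rho)\le\frac{2W}{3\beta}.
\label{sum}
\end{equation}

The second tool is the random-cluster representation, in which a field $h\ge0$ is carried by a ghost site \cite{GR}. Let $\theta$ be the probability that a site is connected to the ghost. Let $G(r)$ be the probability that $0$ and $r$ are connected, and $G_g(r)$ the probability that both are connected to the ghost. These quantities increase with $K$, and $G_g\ge\theta^2$ by the FKG inequality. Coloring the clusters gives
\[
\langle n_0\rangle=\frac{1+2\theta}3,\qquad
\langle\delta(s_0,s_r)\rangle=\frac{1+2G(r)}3,\qquad
{\rm Cov}(n_0,n_r)=\frac49(G_g-\theta^2)+\frac29(G-G_g).
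\]
Hence $\rho(K)\ge1/3$ is nondecreasing, and
\begin{equation}
\theta^2\le G(r)\le\theta^2+\frac92\,{\rm Cov}(n_0,n_r).
\label{fk}
\end{equation}

The third tool is the variational principle at $h=0$ \cite{GE}. The pressure is the maximum of $s(\mu)+Ku(\mu)$ over translation-invariant measures $\mu$. Here $s$ is the entropy density and $u(\mu)=\frac12\sum_rJ_r\,\mu(s_0=s_r)$. Maximizers are called equilibrium states, and the ergodic ones are the pure phases. Every equilibrium state is a mixture of pure phases. The values $u_\pm$ and $\rho$ are attained by pure phases.

\subsection{The mean-field limit}

The plan of the proof is visible in mean-field theory \cite{KMS}, where $W=1$ and
\[
\ln\frac{2\rho}{1-\rho}=\frac{\beta(3\rho-1)}2 .
\]
This equation admits $\rho=1/2$ only at $\beta=4\ln2=2.7725\ldots$ On the other hand, (\ref{sum}) forbids $\rho=1/2$ as soon as $\beta>8W/3=2.6666\ldots$ The density must therefore jump over $1/2$.

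For $\sigma>0$, fluctuations raise both numbers. We shall bound the second from above and the first from below.

\section{Results}

{\bf Theorem 1.} {\it Let $0<\sigma\le0.3$. There is a coupling $K_t$, with $4\ln2\le2\zeta(1+\sigma)K_t\le3W$, such that}
\[
m(K_t-0)<\frac14<m(K_t+0),\qquad u_-(K_t)<u_+(K_t).
\]
The proof occupies the next three subsections.

\subsection{Fluctuation integral}

{\bf Lemma 1.} {\it For $0<\sigma\le0.3$ we have $W\le1+0.079\,y^2$, where $y=\sigma(1-\sigma)/0.21\le1$.}

{\it Proof.} The Fourier transform of $r\mapsto(1-\cos kr)|r|^{-1-\sigma}$ on the real line is proportional to $|k'+k|^\sigma+|k'-k|^\sigma-2|k'|^\sigma$. By Poisson summation, for $0<\xi\le1$, $\varepsilon(\pi\xi)$ is a positive constant times
\[
f(\xi)=\xi^\sigma-R(\xi),\qquad R(\xi)=\sum_{j\ge1}\big[2(2j)^\sigma-(2j+\xi)^\sigma-(2j-\xi)^\sigma\big].
\]
Since $\varepsilon$ has mean 1,
\begin{equation}
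W=\int_0^1f\,d\xi\int_0^1\frac{d\xi}f=\int_0^1\!\!\int_0^1\cosh\Big[\ln\frac{f(\xi)}{f(\xi')}\Big]d\xi\,d\xi'.
\label{cosh}
\end{equation}

We first reduce the lemma to $\sigma=0.3$, using
\begin{eqnarray*}
f'(\xi)&=&\sigma(1-\sigma)\sum_{j\ge0}\int_{2j+\xi}^{2j+2-\xi}z^{\sigma-2}\,dz\ \ge0,\\
R(\xi)&=&\sigma(1-\sigma)\sum_{j\ge1}\int_{-\xi}^{\xi}(\xi-|z|)(2j+z)^{\sigma-2}\,dz .
\end{eqnarray*}
In both integrals the base of the power is at least $\xi$. For $\sigma\le1/2$, therefore, $\xi^{-\sigma}f'/[\sigma(1-\sigma)]$ increases with $\sigma$, while $\xi^{-\sigma}f=1-\xi^{-\sigma}R$ decreases.

It follows that $f'/f$ is at most $y$ times its value at $\sigma=0.3$. As $\cosh(yt)-1\le y^2(\cosh t-1)$, Eq.~(\ref{cosh}) gives
\[
W(\sigma)-1\le y^2\,[W(0.3)-1].
\]

Now let $\sigma=0.3$. The binomial series gives $R=\sum_{l\ge1}R_l\xi^{2l}$, with
\[
R_l=2^{1+\sigma-2l}\Big|{\sigma\choose 2l}\Big|\,\zeta(2l-\sigma).
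\]
To six decimals, $R_1=0.132779$, $R_2=0.006838$ and $R_3=0.000915$. Also $R_{l+1}<R_l/4$, so $R(\xi)\le0.141\,\xi^2$. Expanding $1/f$ in powers of $R$, we find
\begin{eqnarray*}
\int_0^1f\,d\xi&<&\frac1{1.3}-\frac{R_1}3-\frac{R_2}5-\frac{R_3}7<0.7235,\\
\int_0^1\frac{d\xi}f&\le&\frac1{0.7}+\sum_{l\ge1}\frac{R_l}{2l+0.4}+\sum_{n\ge2}\frac{0.141^n}{0.7+1.7n}<1.4911 .
\end{eqnarray*}
The product is less than $1.079$. $\Box$

\subsection{Density of the favored state}

Put $\tilde K=K/2$ and give the bond $xx'$ the weight $t_{xx'}=\tanh(\tilde KJ_{x-x'})$. For an unoriented cycle $C$ with distinct vertices, let $t(C)$ be the product of its bond weights. Let $Y_3$ and $Y_4$ be the sums of $t(C)$ over the cycles of length three and four through the origin, and set
\[
Y=0.97\,(Y_3+Y_4/2).
\]

{\bf Lemma 2.} {\it If $\tilde K\le0.183$ and}
\begin{equation}
\beta<4\ln2+2\sum_{r\ne0}\ln\cosh(\tilde KJ_r)+\frac Y{1+Y},
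\label{crit}
\end{equation}
{\it then $\rho(K)\le1/2$.}

{\it Proof.} We work on a large ring, with $t$, $Y_3$, $Y_4$ and $Y$ built from $J^L$. Write $\tilde K_{ij}=\tilde KJ^L_{i-j}$ for $i\neq j$, and $\beta_L=2\sum_{i\ne0}\tilde K_{0i}\le\beta$. By Fatou's lemma, (\ref{crit}) holds for the ring quantities, with a fixed margin, for all large $L$.

Let $a_x=1-n_x$. Fix these variables away from the origin, and put $A=\{i\ne0:a_i=1\}$. As in the fuzzy Potts model \cite{HA}, the states 2 and 3 on $A$ form an Ising model, with spins $\tau_i=\pm1$, couplings $\tilde K_{ij}$ and zero field. Summing over these spins, the conditional odds of $a_0=1$ against $a_0=0$ are
\begin{equation}
2\exp\Big[-h-\beta_L+\sum_{i\in A}\big(3\tilde K_{0i}+\ln\cosh\tilde K_{0i}\big)\Big]\,\Big\langle\prod_{i\in A}(1+t_{0i}\tau_i)\Big\rangle_A .
\label{odds}
\end{equation}

The Griffiths inequalities \cite{GKS} state that, in an Ising system with nonnegative many-spin couplings, averages of spin products are nonnegative and increase with each coupling. By the first statement, the last factor in (\ref{odds}) is at least
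\[
1+\sum_{i<j\in A}t_{0i}t_{0j}\langle\tau_i\tau_j\rangle_A .
\]
By the second, we may bound $\langle\tau_i\tau_j\rangle_A$ from below by keeping only the bond $ij$ and the two-step paths from $i$ to $j$. Summing over the intermediate spins gives
\[
\langle\tau_i\tau_j\rangle_A\ge\tanh T_{ij},\qquad T_{ij}=t_{ij}+\sum_{l\in A\setminus\{i,j\}}t_{il}t_{lj}.
\]
By the Cauchy--Schwarz inequality, $T_{ij}\le\tilde K+2\zeta(2)\tilde K^2+o(1)<0.3$. Hence $\tanh T_{ij}\ge0.97\,T_{ij}$.

The last factor in (\ref{odds}) is thus at least $1+0.97\,Y(A)$. Here $Y(A)$ is the sum of $t(C)$ over the three- and four-cycles through $0$ whose other vertices lie in $A$. Since $0.97\,Y(A)\le2Y$ and $\ln(1+z)\ge z/(1+z/2)$, its logarithm is at least $c\,Y(A)$, with $c=0.97/(1+Y)$.

Consequently (\ref{odds}) is at least the corresponding odds in the lattice gas with weights $e^{\Phi}$, where
\[
\Phi=(\ln2-\beta_L-h)\sum_xa_x+\sum_{i<j}\big(3\tilde K_{ij}+\ln\cosh\tilde K_{ij}\big)a_ia_j+c\sum_{|C|=3,4}t(C)\prod_{x\in C}a_x .
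\]
The odds in this gas increase with $A$. Holley's inequality, in its form for single-site conditional probabilities \cite{HO}, then gives $\langle a_0\rangle\ge\langle a_0\rangle_\Phi$.

Now substitute $a_x=(1+\omega_x)/2$ with $\omega_x=\pm1$. Every product of two or more $\omega$'s in $\Phi$ has a nonnegative coefficient. Eight times the coefficient of $\omega_0$ equals
\[
4\ln2-\beta_L-4h+2\sum_{i\ne0}\ln\cosh\tilde K_{0i}+c\,(Y_3+Y_4/2).
\]
By (\ref{crit}) this is positive for all small $h\ge0$, uniformly in large $L$. The first Griffiths inequality gives $\langle\omega_0\rangle_\Phi\ge0$. Thus $\langle n_0\rangle\le1/2$ for these $h$, and $\rho(K)\le1/2$. $\Box$

\medskip
{\bf Lemma 3.} {\it For $0<\sigma\le0.3$, the hypotheses of Lemma 2 hold at $\beta_1=8/3+0.211\,y^2$.}

{\it Proof.} We have $\tilde K=\beta_1/[4\zeta(1+\sigma)]$. As $\zeta(1.3)>3.9319$, this is less than $0.183$.

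For a lower bound we use $\zeta(1+\sigma)\le1/\sigma+0.6$, valid for $\sigma\le0.3$. The ratio of $[\sigma(1-\sigma)]^{3/2}$ to $\sigma/(1+0.6\sigma)$ increases on $(0,0.3]$, because its derivative has the sign of $1-2.2\sigma-3.6\sigma^2$. With $d=1-y^2$, this gives
\[
\tilde K\ge\kappa\tilde K_0,\qquad\tilde K_0=0.1829,\qquad\kappa=(1-d)^{3/4}(1-0.0734\,d).
\]
In particular $\kappa^2\ge1-1.65\,d$ and $\kappa^4\ge1-3.3\,d$.

Let $j_r=|r|^{-1.3}\le J_r$, with $j_0=0$. The function $z^{-2}\ln\cosh z$ decreases, and $\ln\cosh z\ge z^2/2-z^4/12$. Hence
\[
2\sum_{r\ne0}\ln\cosh(\tilde KJ_r)\ge\kappa^2\Big[2\tilde K_0^2\,\zeta(2.6)-\frac13\tilde K_0^4\,\zeta(5.2)\Big]\ge0.0869\,\kappa^2 ,
\]
where $\zeta(2.6)=1.30547\ldots$ and $\zeta(5.2)=1.031\ldots$

By concavity of $\tanh$, we have $t_{0r}\ge\kappa\lambda j_r$ with $\lambda=0.1808<\tanh\tilde K_0$. Put $\gamma(r)=\sum_wj_wj_{r-w}$. Then
\begin{eqnarray*}
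Y_3&\ge&(\kappa\lambda)^3\sum_{r\ge1}j_r\gamma(r),\\
Y_4&\ge&\frac{(\kappa\lambda)^4}2\Big[2\sum_{r\ge1}\gamma(r)^2-4\zeta(2.6)^2+2\zeta(5.2)\Big].
\end{eqnarray*}
The zeta terms remove the closed walks $0,w,r,w$, which are not cycles.

Since $w(w+r)\le(w+r/2)^2$, an integral comparison gives
\begin{equation}
\gamma(r)\ge\sum_{w=1}^{r-1}j_wj_{r-w}+2\sum_{w=1}^8j_wj_{w+r}+\frac{2}{1.6}\Big(9+\frac r2\Big)^{-1.6}.
\label{gam}
\end{equation}
The resulting bounds are listed in Table I. They yield $\sum j_r\gamma(r)>2.76$ and $\sum\gamma(r)^2>10.2$, so the bracket in the bound for $Y_4$ exceeds $15.6$. Therefore
\[
Y\ge0.97\,\kappa^4(2.76\,\lambda^3+3.9\,\lambda^4)\ge0.0198\,\kappa^4,\qquad\frac Y{1+Y}\ge0.0194\,\kappa^4 .
\]
The right side of (\ref{crit}) is then at least
\[
2.7725+0.0869\,\kappa^2+0.0194\,\kappa^4\ge2.8788-0.208\,d,
\]
whereas $\beta_1<2.8777-0.211\,d$. $\Box$

\begin{table}
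\caption{Lower bounds on $\gamma(r)$, obtained by rounding down the right side of Eq.~(\protect\ref{gam}).}
\begin{tabular}{lllllllllll}
$r$&1&2&3&4&5&6&7&8&9&10\\ \hline
$\gamma(r)\ge$&1.21&1.78&1.38&1.09&0.89&0.74&0.64&0.55&0.49&0.44
\end{tabular}
\end{table}

\subsection{Magnetization jump and latent heat}

By Lemma 1, $\beta_1>8W/3$. For $\beta\ge\beta_1$, Eq.~(\ref{sum}) gives
\begin{equation}
\Big|\rho-\frac12\Big|\ge c_0=\frac12\Big(1-\frac{8W}{3\beta_1}\Big)^{1/2}>0 .
\label{gap}
\end{equation}
At $\beta_1$ we have $\rho\le1/2$, by Lemmas 2 and 3. Lemma 2 gives the same for $\beta<4\ln2$. For $\beta>3W$, Eq.~(\ref{sum}) and $\rho\ge1/3$ force $\rho>2/3$.

Hence $K_t=\sup\{K:\rho(K)\le1/2\}$ lies in the stated interval. By (\ref{gap}) and monotonicity,
\[
\rho(K_t-0)\le\frac12-c_0,\qquad\rho(K_t+0)\ge\frac12+c_0 .
\]
This is the magnetization jump. We write $m_\pm=m(K_t\pm0)$.

For the latent heat, let $\bar G=\ell^{-2}\sum_{x,x'=1}^\ell G(x-x')$. Equations (\ref{ir}) and (\ref{fk}) give, as $L\to\infty$,
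\[
\theta^2\le\bar G\le\theta^2+\frac92{\rm Var}(X_1)+\frac{3W_\ell}\beta+o(1).
\]
Put $c_1=(m_+^2-m_-^2)/2$, and fix $\ell$ so that $3W_\ell/\beta<c_1/2$ for all $K\ge K_t/2$.

Take $K_t/2\le K<K_t<K'$, and a small $h>0$ at which $p(K,\cdot)$ and $p(K',\cdot)$ are differentiable. Then ${\rm Var}(X_1)\to0$, and $\bar G$ increases by at least $c_1$ between $K$ and $K'$ for large $L$. So some $G(r)$ with $0<r<\ell$ increases by at least $c_1$, and no $G(r)$ decreases. Thus $\langle U\rangle$ increases by at least $\frac23c_1\ell^{-1-\sigma}$.

By convexity, $\partial_K^+p(K',h)-\partial_K^-p(K,h)$ obeys the same lower bound. Letting $h\downarrow0$ and then $K,K'\to K_t$, we obtain
\[
u_+(K_t)-u_-(K_t)\ge\frac23c_1\ell^{-1-\sigma}>0 .
\]
Theorem 1 is proved. $\Box$

For example, at $\sigma=0.1$ the theorem and Lemma 1 give $0.130<K_t<0.144$. This lies below the extrapolated values $0.15$--$0.16$ of Ref.~\cite{GU}.

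\subsection{Interface free energy}

From now on $h=0$. Let $j(t)=\sum_n|t+n|^{-1-\sigma}$, so that $J_r^L=L^{-1-\sigma}j(r/L)$ for $0<r<L$. Define
\[
\Pi(\phi)=\int_0^\phi dx\int_\phi^1dx'\,j(x-x')=\int_{-\infty}^\infty\frac{\min(\|t\|,\phi,1-\phi)}{|t|^{1+\sigma}}\,dt ,
\]
where $\|t\|$ is the distance from $t$ to the nearest integer. The maximum of $\Pi$ is at $\phi=1/2$. The series $\|t\|=2\pi^{-2}\sum_{n=1,3,\ldots}n^{-2}(1-\cos2\pi nt)$ gives
\begin{equation}
{\cal A}(\sigma)\equiv\frac{\Pi(1/2)}3=\frac{2(2\pi)^\sigma(1-2^{\sigma-2})\,\zeta(2-\sigma)}{3\pi\,\Gamma(1+\sigma)\sin(\pi\sigma/2)} .
\end{equation}

{\bf Theorem 2.} {\it Let $0<\sigma<1$, and let $K$ be a coupling with $u_-<u_+$. For $0\le\phi\le1$ put $u_\phi=(1-\phi)u_-+\phi u_+$.}

{\it (a) Let $v_\pm$ be the mean spins of two pure phases with energies $u_\pm$. For every $\eta>0$,}
\[
\liminf_{L\to\infty}L^{\sigma-1}\ln P_L(|U-u_\phi|<\eta)\ge-\frac K3|v_+-v_-|^2\,\Pi(\phi).
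\]

{\it (b) Suppose that there are exactly four pure phases, one with mean spin $0$ and energy $u_-$, and three with mean spins $me_a$ and energy $u_+$. Then (a) is sharp:}
\[
\lim_{\eta\to0}\limsup_{L\to\infty}L^{\sigma-1}\ln P_L(|U-u_\phi|<\eta)=-\frac K3m^2\,\Pi(\phi).
\]

{\it (c) Let $\sigma\le0.3$, $K=K_t$ and $X=\max_aX_a$. With no assumption on the phases, for small $\eta>0$ the quantity $-\ln P_L(|X-\frac12|<\eta)$ lies between two positive multiples of $L^{1-\sigma}$ for large $L$. The events $X<\frac12-\eta$ and $X>\frac12+\eta$ both have probability $\exp[-o(L^{1-\sigma})]$.}

\medskip
Recall that $\Delta F_L$ is the logarithm of the ratio between the peaks of the energy histogram and the minimum separating them. We take bins of small fixed width in $U$. Part (a) then gives $\Delta F_L=O(L^{1-\sigma})$ at every first-order point. Under the hypothesis of (b), as the bin width tends to zero,
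\begin{equation}
\Delta F_L\simeq{\cal A}(\sigma)\,K\,m^2\,L^{1-\sigma}.
\label{law}
\end{equation}
The bound $O(L^{1-\sigma})$ survives a shift of $K$ by $O(L^{-\sigma})$, or the use of nearest-image couplings. Either change alters $KH$ by $O(L^{1-\sigma})$.

{\it Proof of (a).} We first show that
\begin{equation}
\ln Z_L\le Lp+O(\ln L).
\label{z}
\end{equation}
Condition $P_L$ on the total spin $M$, which takes at most $(L+1)^2$ values. The conditioned measure $P^M$ is rotation invariant on the ring and has mean spin $M/L$.

Tile the infinite chain with independent samples of $P^M$, and average over shifts. Compared with the ring, a pair of sites in different tiles loses the correlation
\[
c_M(r)=\langle S_0\cdot S_r\rangle_M-|M/L|^2=\frac1L\sum_{k\ne0}\langle|\hat S_k|^2\rangle_M\cos kr .
\]
With ${\rm Ent}$ denoting entropy, the variational principle gives
\[
Lp\ge{\rm Ent}(P^M)-K\langle H\rangle_M-\frac K3\sum_r\min(|r|,L)\,J_r\,c_M(r).
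\]
Now average over $M$. The first two terms give at least $\ln Z_L-2\ln(L+1)$.

The sequence $\min(r,L)J_r$ decreases for $r\ge1$ and is at most $r^{-\sigma}$. By partial summation its cosine transform is $O(|k|^{\sigma-1})$ for $0<|k|\le\pi$. By (\ref{ir}), the last term therefore averages to $O(L^{-1}\sum_{k\ne0}|k|^{-1})=O(\ln L)$. This proves (\ref{z}).

Next let $\mu_\pm$ be the two pure phases. Split the ring into arcs $I_\pm$, with $|I_+|=\lfloor\phi L\rfloor$. Let $\nu$ be the product of the restrictions of $\mu_\pm$ to $I_\pm$, extended periodically. By subadditivity, ${\rm Ent}(\nu)\ge\sum_\pm|I_\pm|\,s(\mu_\pm)$. Also
\[
-\langle H\rangle_\nu=\sum_\pm|I_\pm|u_\pm+\frac13\sum_\pm\sum_{x\in I_\pm}\sum_{x'\in{\bf Z}\setminus I_\pm}J_{x-x'}\big[\nu(S_x\cdot S_{x'})-\mu_\pm(S_x\cdot S_{x'})\big].
\]

After lengths are rescaled by $L$, the kernel is integrable over these pairs and continuous away from the ends of the arcs. By the ergodic theorem, spin averages over macroscopic subintervals converge to $v_\pm$. Up to $o(L^{1-\sigma})$, each spin in the last sum may thus be replaced by its mean. That term equals $-\frac13|v_+-v_-|^2\Pi(\phi)L^{1-\sigma}+o(L^{1-\sigma})$.

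Together with (\ref{z}), this bounds the relative entropy of $\nu$ with respect to $P_L$:
\[
{\cal D}=\ln Z_L+K\langle H\rangle_\nu-{\rm Ent}(\nu)\le\frac K3|v_+-v_-|^2\,\Pi(\phi)L^{1-\sigma}+o(L^{1-\sigma}).
\]
Every event $E$ satisfies the entropy inequality $\ln P_L(E)\ge-({\cal D}+\ln2)/\nu(E)$. Since $U\to u_\phi$ in $\nu$-probability, (a) follows.

The same argument applies to any two pure phases, and to any event whose $\nu$-probability tends to 1.

{\it Proof of (b).} Let $V_x$ and $U_x$ be the averages of $S_i$ and of $\frac12\sum_rJ_r\delta(s_i,s_{i+r})$ over $x\le i<x+\ell$. Let $(V_x^*,U_x^*)$ be the nearest of the four points $(0,u_-)$, $(me_a,u_+)$, and let $D_x$ be the distance to it.

Given $\eta$, the ergodic theorem gives $\mu(D_0^2)<\eta^2$ for all large $\ell$ in each of the four phases, and hence in every equilibrium state. The function $D_0$ is continuous. The empirical measure under $P_L$ obeys a volume-order large deviation principle whose rate function vanishes only at equilibrium states \cite{GE93}. Therefore
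\[
L^{-1}\sum_xD_x^2<\eta^2
\]
except on an event of probability exponentially small in $L$, which we may discard. If also $|U-u_\phi|<\eta$, the set $A=\{x:V_x^*\ne0\}$ has $|A|/L=\phi+O(\eta)$.

Truncate the kernel to $j_\Lambda=\min(j,\Lambda)$, and let $\Pi_\Lambda$ be the corresponding double integral. Define
\[
Q(V)=\frac K3L^{-1-\sigma}\sum_{1\le x<x'\le L}j_\Lambda\Big(\frac{x-x'}L\Big)|V_x-V_{x'}|^2 .
\]
The function $j$ is convex and symmetric on $(0,1)$, so $j_\Lambda$ decreases with distance on the circle. By the rearrangement inequality on the circle \cite{BT}, an arc minimizes $\int_A\int_{A^c}j_\Lambda$ among sets of given measure.

Since $|V^*_x-V^*_{x'}|=m$ for $x\in A$ and $x'\notin A$, we get
\[
Q(V^*)\ge\frac K3m^2\big[\Pi_\Lambda(|A|/L)-o(1)\big]L^{1-\sigma}.
\]
Moreover $\sqrt Q$ is a seminorm, and $Q(V-V^*)\le\frac K3\Lambda\eta^2L^{1-\sigma}$. Hence, with $C_\Lambda$ independent of $\ell$ and of $\eta<1$,
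\[
Q(V)\ge\Big[\frac K3m^2\,\Pi_\Lambda(\phi)-C_\Lambda\eta-o(1)\Big]L^{1-\sigma}.
\]

In Fourier variables,
\[
Q(V)=\frac\beta3\sum_{k\ne0}\varepsilon_\Lambda(k)|B_\ell(k)|^2|\hat S_k|^2,\qquad 0\le\varepsilon_\Lambda\le\min(\varepsilon,\ \Lambda L^{-\sigma}).
\]
For $0<t<1$, apply (\ref{mgf}) with $b_k=t|B_\ell|^2\varepsilon_\Lambda/\varepsilon$. This gives
\[
\ln\langle e^{tQ(V)}\rangle\le\frac{\Lambda\,[W_\ell+o(1)]}{1-t}\,L^{1-\sigma}.
\]
By Markov's inequality,
\[
\limsup_{L\to\infty}L^{\sigma-1}\ln P_L(|U-u_\phi|<\eta)\le-t\Big[\frac K3m^2\,\Pi_\Lambda(\phi)-C_\Lambda\eta\Big]+\frac{\Lambda W_\ell}{1-t}.
\]
Let $\ell\to\infty$, $\eta\to0$, $\Lambda\to\infty$ and $t\to1$, in this order. With (a), this proves (b).

{\it Proof of (c).} Apply the one-component form of (\ref{mgf}) with $b_k=b/\varepsilon(k)$, where $b=\frac12\varepsilon(2\pi/L)$ is of order $L^{-\sigma}$. The logarithm of the right side is $\frac12bL[W+o(1)]$, and the exponent on the left is $\frac34\beta bLX_1(1-X_1)$. Thus
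\[
P_L\Big(\Big|X_1-\frac12\Big|<\eta\Big)\le\exp\Big\{-bL\Big[\frac{3\beta}4\Big(\frac14-\eta^2\Big)-\frac W2-o(1)\Big]\Big\}.
\]
The bracket is positive for small $\eta$, because $\beta>8W/3$. By symmetry, three times this bound applies to $X$.

For the lower bounds we need a pure phase on each side of $1/2$. The function $\rho(K)$ is upper semicontinuous. So some pure phase at $K_t$ has density at least $\frac12+c_0$ in state 1.

For $K<K_t$, every $X_a$ is at most $\frac12-c_0+o(1)$ in probability. By (\ref{ir}), the density in a block of length $\ell$ differs from $X_a$ by at most $2W_\ell/(3\beta)+o(1)$ in mean square. Take a limit point of $P_L$, first as $L\to\infty$ and then as $K\uparrow K_t$. It is an equilibrium state at $K_t$. Letting $\ell\to\infty$ shows that its ergodic components have all three densities at most $\frac12-c_0$.

Now apply the argument of (a) to these two pure phases. The choices $\phi=0$ and $\phi=1$ give the last assertion of (c). The choice of $\phi$ for which $X_1\to1/2$ gives the remaining bound. $\Box$

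\section{Conclusion}

The three-state chain has a magnetization jump and a latent heat for every $0<\sigma\le0.3$. In this range the order parameter distribution has a barrier of order exactly $L^{1-\sigma}$.

For every $0<\sigma<1$, the volume scaling of $\Delta F_L$ used in Ref.~\cite{GU} fails asymptotically. When only four phases coexist, it is replaced by the law (\ref{law}).

A heuristic estimate suggests why volume scaling was nevertheless observed. For small $\sigma$, mean-field values turn (\ref{law}) into $0.058\,L^{1-\sigma}$. This falls below the cost $0.0011\,L$ of a homogeneous intermediate state only when $L^\sigma$ exceeds about 50.

The results have three limitations. The proved range stops well short of the numerical threshold $0.72(1)$, and the method says nothing against that value. We have not shown that the magnetization vanishes below $K_t$, only that it stays below $1/4$. Finally, the four-phase hypothesis of Theorem 2(b) is the picture assumed in the numerical work, and it remains unproved. Theorem 1 and parts (a) and (c) of Theorem 2 do not use it.

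\end{document}
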